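\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\euO}{\mathfrak O}
\newcommand{\euP}{\mathfrak P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\Tr}{\operatorname{Tr}}

\title{On the insufficiency of ramification invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For odd $p$, ramification invariants determine the Galois module structure of the valuation ring in fully ramified $p$-extensions of local number fields only when the group is cyclic of order at most $p^2$. In particular they fail for cyclic extensions, where no break is missing. For $p\geq 11$ and every other $p$-group, the number of structures that share one ramification filtration grows exponentially with the degree of a highly ramified base field, and indecomposable summands of unbounded rank occur. The same holds, for every $p$, for cyclic groups of order at least $p^7$.
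\end{abstract}

\section{Introduction}

Let $p$ be a prime, let $G$ be a finite $p$-group, and let $K$ be a finite extension of $\bQ_p$ with absolute ramification index $e$ and residue field $\bF_q$. By a \emph{$G$-extension} we mean a fully ramified Galois extension $N/K$ whose Galois group has been identified with $G$. The valuation ring $\euO_N$ and the powers $\euP_N^r$ of its maximal ideal are then $\bZ_p[G]$-lattices. Byott and Elder \cite{BE05,BE09} ask which invariants of $N/K$ determine their structure.

For cyclic groups, the known answers involve only $K$ and the ramification filtration. This is so for $C_p$ \cite{RVM}, for $C_{p^2}$ \cite{E95}, for $C_8$ \cite{E06}, and for $\euO_N$ in $C_{p^n}$-extensions whose first break is large enough \cite{E02}. The first two groups have finitely many indecomposable lattices \cite{HR}. The group $C_8$ has infinitely many, yet only 23 occur in ideals.

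Noncyclic groups behave differently. For $C_2\times C_2$, infinitely many indecomposables occur \cite{E98} and the filtration is not enough \cite{BE02}. Garnek \cite{Ga} has a similar infinitude result for the cohomology of curves, again for noncyclic groups. Byott and Elder traced the failure of the filtration to breaks that coincide, and introduced refined breaks to separate them \cite{BE05}. In \cite{BE09} they proved that the second refined break of a bicyclic extension is necessary, unless it is close to its upper bound. These breaks are studied further in \cite{Ke,EK}.

This evidence suggests that the usual breaks suffice for cyclic groups, and that a few further integers might suffice in general. We show that neither is true.

\subsection{Sufficiency and growth}

\begin{thm}\label{A}
Let $p$ be odd. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] For every $K$, any two $G$-extensions of $K$ with the same ramification filtration have valuation rings that are isomorphic as $\bZ_p[G]$-modules.
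\item[\rm(b)] $G$ is cyclic of order at most $p^2$.
\end{enumerate}
\end{thm}

That (b) implies (a) is the content of \cite{RVM,E95}. The second theorem measures how much information is missing.

\begin{thm}\label{B}
Assume that one of the following holds:
\begin{enumerate}
\item[\rm(i)] $G$ requires at least three generators;
\item[\rm(ii)] $p\geq5$ and $G$ is not cyclic;
\item[\rm(iii)] $p\geq11$ and $G$ is cyclic of order at least $p^3$;
\item[\rm(iv)] $G$ is abelian of exponent at least $p^7$.
\end{enumerate}
There are constants $c>0$ and $e_0$, depending only on $G$, such that every $K$ with $e\geq e_0$ has a family of at least $p^{c[K:\bQ_p]}$ $G$-extensions, all with the same ramification filtration, with the following property. For each member $N$ and each $r$, the ideal $\euP_N^r$ has an indecomposable $\bZ_p[G]$-summand of rank at least $c[K:\bQ_p]$ that is not a summand of any ideal of any other member.
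\end{thm}

For $p\geq11$ this covers every $G$ that is not cyclic of order at most $p^2$. So infinitely many indecomposables occur in ideals exactly when $\bZ_p[G]$ has infinitely many to offer. Taking all primes together, the theorem covers all but finitely many of the abelian groups that are not cyclic of order at most $p^2$. The count is best possible apart from the value of $c$, since $K$ has at most $|G|^{[K:\bQ_p]+2}$ $G$-extensions.

A bounded list of integers of size $O(e)$ and of elements of $\bF_q$ takes only $(eq)^{O(1)}$ values. So no such list determines the structure for these groups. This applies to the usual breaks, the refined breaks and the indices of inseparability \cite{He}, taken together. Modules that differ over $\bZ_p[G]$ also differ over any larger coefficient ring, such as the ring of Witt vectors used in \cite{BE09}.

\subsection{Outline}

A $\bZ_p[G]$-module forgets that $\euO_K$ acts on it. Our method is to recover, from the group action alone, multiplication by two particular elements $\lambda_1,\lambda_2$ on a long quotient of $\euO_K$. The power series expressing $\lambda_2$ in terms of $\lambda_1$ is then an invariant of the module. In \S2 we make this precise and reduce our calculations to characteristic $p$. In \S3 we find $\lambda_1,\lambda_2$ in elementary abelian extensions. In \S4 we treat cyclic extensions, where nearly maximal ramification in the upper layers allows the module to detect fine structure in the lowest two. The theorems are proved in \S4.5.

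\section{Natural Relations in Galois Modules}

\subsection{Notation}

Let $F=\bF_q((t))$, let $\pi$ be a prime element of $K$, and identify $\euO_K/p\euO_K$ with $\euO_F/t^e\euO_F$ by $\pi\mapsto t$. In this way we regard elements of $F$ as elements of $K$, to relative precision $e$. Let $v$ be the valuation on an algebraic closure of either field, with $v(\pi)=v(t)=1$.

Constants $C$ and $O(1)$ depend only on $G$. We choose $\epsilon>0$ small in terms of these constants, and assume that $e$ is large in terms of $\epsilon$. Fix an integer $b=pb'-1$ with $b=\epsilon e+O(1)$, and put
\[\nu=\frac{p}{b}\,v,\qquad \euP(a)=\{x:\nu(x)\geq a\},\qquad \euP_L(a)=L\cap\euP(a).\]

\emph{Values of $\nu$ are stated up to rounding}, that is, up to an error of $O(1)$ in $v$. This is harmless because every system of conditions below is $K$-linear, homogeneous and of bounded size. If the ideals in such a system are moved by $O(1)$, the old and new modules of solutions each contain $\pi^{O(1)}$ times the other.

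The \emph{shift} of a wild automorphism $\tau$ of a local field $L$ is $\delta=\nu(\tau\varpi/\varpi-1)$, where $\varpi$ is a prime element. The operator $\tau-1$ raises $\nu$ by at least $\delta$. Suppose that $\tau$ has order $p$ and fixed field $L_0$, and write $\Tr_\tau=1+\tau+\cdots+\tau^{p-1}$. By \cite[V \S3]{Se},
\begin{equation}\label{tr}
\Tr_\tau\euP_L(a)=\euP_{L_0}(a+(p-1)\delta).
\end{equation}
Expanding in the basis $1,\varpi,\ldots,\varpi^{p-1}$, we can write each $x\in L$ as
\begin{equation}\label{dec}
x=x_0+x_1,\qquad x_0\in L_0,\quad \nu(x_0)\geq\nu(x),\quad \nu(x_1)=\nu((\tau-1)x)-\delta.
\end{equation}
In particular, an element of $\euP_L(a)$ of trace zero lies in $(\tau-1)\euP_L(a-\delta)$.

\begin{lem}\label{AS}
Let $\beta\in F$ have valuation $-b+O(1)$, prime to $p$. Let $L=F(x)$ with $x^p-x=\beta$ and $\tau x=x+1$. Put $\xi=\beta^{1/p}$ and $\partial=d/d\xi$. For $h=\sum_{j<p}c_j\xi^j\in F^{1/p}$, with $c_j\in F$, let $h_L=\sum c_jx^j$. Then $\tau$ has shift $1$, and
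\[h_L\equiv h \bmod \euP(\nu(h)+1-\tfrac1p),\qquad (\tau-1)h_L\equiv\partial h\bmod\euP(\nu(h)+2-\tfrac1p),\qquad \Tr_\tau h_L=\partial^{p-1}h.\]
\end{lem}

\begin{proof}
We have $\nu(x)=\nu(\xi)=-1$, and $\nu(x-\xi)=-1/p$ because $(x-\xi)^p=x$. The terms of $h$ have distinct valuations, so it suffices to check each formula on a monomial, where it is immediate.
\end{proof}

\subsection{Recovering scalars from the module}

Let $M$ be a $\bZ_p[G]$-lattice. Consider a finite homogeneous linear system with coefficients in $\bQ[G]$ and unknowns in $\bQ\otimes M$, some of which are required to lie in $M$. Project its set of solutions onto some of the unknowns. We call the resulting group $\Phi(M)$ \emph{natural}. These are analogues of the positive-primitive subgroups of \cite{Pr}. The assignment $\Phi$ respects isomorphisms and direct sums, and $\Phi(\euO_N)$ is an $\euO_K$-module. For example, $L$, $\euO_L$ and $p^{-1}\Tr_{N/L}\euO_N$ are natural for each subfield $L$ of $N/K$. Sums, composites and inverses of natural relations are natural.

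Let $\Phi\subseteq K\times K$ be an $\euO_K$-module, let $\kappa\in K^\times$ and let $\eta>0$. We say that $\Phi$ \emph{realizes $\kappa$ at level $a$ with precision $\eta$} if
\begin{itemize}
\item $\Phi$ contains a pair $(c,c')$ with $\nu(c)=a$ and $c'\equiv\kappa c\bmod\euP(a+\nu(\kappa)+\eta)$, and
\item $(0,c')\in\Phi$ implies $c'\in\euP(a+\nu(\kappa)+\eta)$.
\end{itemize}
Thus $\Phi$ induces multiplication by $\kappa$, as an isomorphism from $\euP_K(a)/\euP_K(a+\eta)$ to its translate by $\nu(\kappa)$. It follows that if $\Phi$ and $\Phi'$ realize $\kappa$ and $\kappa'$ at the same level and precision, and $\nu(\kappa)=\nu(\kappa')$, then $\Phi'^{-1}\circ\Phi$ realizes $\kappa/\kappa'$.

Call a family of $G$-extensions of $K$ \emph{separated} if there are natural relations $\Phi_1,\Phi_2$ on $\bQ\otimes M^G$, constants $a$ and $\eta>0$ depending only on $G$, and $s\in\{1,p\}$, with the following properties. Put $k=p\lfloor\eta b/(2p^2)\rfloor$.
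\begin{enumerate}
\item For each member $N$, the relation $\Phi_i(\euO_N)$ realizes an element $\lambda_i\in\bF_q[[t^s]]$ with $\nu(\lambda_i)=0$, at level $a$ and with precision $\eta$.
\item The element $\lambda_1$ does not depend on $N$. Its constant term $\alpha$ generates $\bF_q$ over $\bF_p$, and $v(\lambda_1-\alpha)=s$.
\item The elements $\lambda_2$ are pairwise distinct modulo $t^k$, and there are at least $q^{k/p-O(1)}$ of them.
\end{enumerate}

\begin{prop}\label{crit}
Each ideal of a member of a separated family has an indecomposable summand of rank at least $(k/p)\log_pq$ that is not a summand of any ideal of another member.
\end{prop}

\begin{proof}
Let $M=\euP_N^r$. Multiplying by a power of $\pi$, we may assume that $\pi\euO_N\subset M\subseteq\euO_N$. Then $\Phi_i(M)$ also realizes $\lambda_i$. Define the natural groups
\[\mathcal D=p^{-1}M^G\cap\operatorname{dom}\Phi_1\cap\operatorname{dom}\Phi_2,\qquad \mathcal I=pM^G+\Phi_1(0)+\Phi_2(0),\]
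where $\Phi_i(0)=\{c':(0,c')\in\Phi_i\}$. They are ideals of $K$ with $\mathcal D\supseteq\euP_K(a)$ and $\mathcal I\subseteq\euP_K(a+\eta)$. So $\mathcal D/\mathcal I$ is a cyclic $\euO_K$-module of length at least $k$, on which $\Phi_i$ acts as a scalar congruent to $\lambda_i$ modulo $\pi^k$.

Let $\phi\in\bZ[X]$ lift the minimal polynomial of $\alpha$, so that $v(\phi(\lambda_1))=s$. The cokernel $Y(M)$ of $\phi(\Phi_1)^{k/s}$ on $\mathcal D/\mathcal I$ is $\euO_K/\pi^k\euO_K$. Through $\Phi_1$ it is a free module over the local ring
\[\mathcal R=\bF_p[X]/(\phi^{k/s})\cong\bF_q[t^s]/(t^k),\qquad X\mapsto\lambda_1,\]
and $\Phi_2$ acts as the element $\lambda_2$ of $\mathcal R$.

All of this respects direct sums. So $M$ has an indecomposable summand $M'$ for which $Y(M')$ is a nonzero free $\mathcal R$-module. The action of $\Phi_2$ on $Y(M')$ determines $\lambda_2$ modulo $t^k$, and hence determines $N$. Finally, the rank of $M'$ is at least $\dim_{\bF_p}Y(M')\geq(k/s)\log_pq$.
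\end{proof}

\subsection{Passage from characteristic $p$}

The next lemma is Witt's embedding theorem \cite{Witt}, with a bound on ramification.

\begin{lem}\label{emb}
Let $\bar G$ be a quotient of $G$, and let $\bar E/F$ be a $\bar G$-extension with upper breaks at most $u$, where $u\geq1$. Then $\bar E$ lies in a $G$-extension of $F$ with upper breaks at most $Cu$, whose ramification filtration depends only on $u$ and on that of $\bar E/F$.
\end{lem}

\begin{proof}
By induction we may assume that the kernel is central of order $p$. Let $c$ be a $2$-cocycle with values in $\bF_p$ that defines $G$. The field $\bar E$ has an element of trace $1$ with $v\geq-(u+1)$. The usual homotopy therefore writes any cocycle in $\bar E$ as a coboundary, at a cost of $u+1$ in valuation. So $c=d\varphi$ and $\varphi^p-\varphi=dg$ with $g\in\bar E$ and $v(g)\geq-(p+1)(u+1)$.

The equation $y^p-y=g$ lifts $\operatorname{Gal}(F^{\rm sep}/F)\to\bar G$ to a homomorphism into $G$ whose upper breaks are at most $C'u$. Multiply this lift by a character of order $p$ with a fixed break $u'$, where $C'u<u'\leq C'u+2$. The new lift has $G^w$ equal to the preimage of $\bar G^w$ for $w\leq u'$, and trivial for $w>u'$.
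\end{proof}

We also need an elementary case of the Krasner--Deligne principle \cite{De}.

\begin{lem}\label{lift}
Let $E/F$ be a $G$-extension with upper breaks at most $Cb$, and let $P=\lfloor e/2\rfloor$. There is a $G$-extension $N/K$ with the same ramification filtration, together with a $G$-equivariant isomorphism of $\euO_K$-algebras $\euO_N/\pi^P\euO_N\cong\euO_E/t^P\euO_E$. It matches the valuation rings of corresponding subfields.
\end{lem}

\begin{proof}
Lift the Eisenstein polynomial of a prime element $\varpi$ of $E$ to $\euO_K$, and let $N$ be generated by a root. Then $\euO_N/p\euO_N\cong\euO_E/t^e\euO_E$. The different of $E/F$ has valuation less than $e/4$. By Hensel's Lemma, each conjugate of $\varpi$ agrees modulo $\pi^P$ with a unique root in $N$, and these roots are distinct modulo $\pi^P$. This gives the action of $G$. The valuation ring of a subfield is generated by the norm of a prime element.
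\end{proof}

We call $N$ a \emph{lift} of $E$. By a \emph{congruence system} we mean a system whose unknowns range over ideals $\euP_L(a)$ of subfields $L$, and whose conditions require an expression that is known to lie in a subfield $L$ to lie in some $\euP_L(a)$, always with $|a|\leq C$. Its solutions can be read off from $\euP_N(-C')/\euP_N(C')$, for a constant $C'$. Since $\epsilon$ is small, Lemma \ref{lift} identifies this quotient with the corresponding one for $E$. So congruence systems may be solved in characteristic $p$. Exact equations need separate attention, and will receive it.

\section{Galois Module Structure in Elementary Abelian Extensions}

Let $\beta_1,\beta_2\in F$ be such that every nontrivial $\bF_p$-linear combination of them has valuation $-b+O(1)$, prime to $p$. Let
\[E=F(x,w),\qquad x^p-x=\beta_1,\qquad w^p-w=\beta_2.\]
Let $\gamma$ add $1$ to $x$ and fix $w$, and let $\sigma$ add $1$ to $w$ and fix $x$. Put $L=F(x)$ and $L'=F(w)$, and use the same letters for the corresponding subfields of a lift $N$. The shifts are $1$ in $L/F$ and $L'/F$, and $1/p$ in $E/L$ and $E/L'$. With $\xi=\beta_1^{1/p}$ and $\partial=d/d\xi$, set
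\[\Omega=\partial(\beta_2^{1/p}),\qquad\theta=\Omega^p=d\beta_2/d\beta_1,\qquad y=w-(\beta_2^{1/p})_L.\]
Then $\nu(\Omega)=0$, and Lemma \ref{AS} gives
\begin{equation}\label{y}
\nu(y)\geq-\tfrac1p,\qquad\sigma y=y+1,\qquad\gamma y=y-z,\quad\text{where } z\in L,\ z\equiv\Omega\bmod\euP(1-\tfrac1p).
\end{equation}

\subsection{Groups of rank three}

We begin with equations of the kind used by Elder to construct Galois scaffolds \cite{E09}.

\begin{lem}\label{theta}
Suppose that $\beta_2=\mu^p\beta_1$ with $\mu\in\euO_F$. Then $\theta=\mu^p$ is realized, at level $p-2+1/p$ and with precision $1-1/p$, by the natural relation
\[\Phi=\{(-\Tr_\sigma m_2,\Tr_\gamma m_1):\ m_1,m_2\in\euO_N,\ (\sigma-1)m_1=(\gamma-1)m_2\}.\]
\end{lem}

\begin{proof}
Suppose that $\Tr_\sigma m_2=0$. Then $m_2=(\sigma-1)m$ with $m\in\euP_N(-1/p)$, and $m_1-(\gamma-1)m$ lies in $\euP_L(0)$. By \eqref{tr}, $\Tr_\gamma m_1\in\euP(p-1)$. This is the second condition.

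For the first, we start in $E$, where $y=w-\mu x$ and $z=\mu$. Put $m=y(\mu x)^{p-1}$ and
\[m_1=-\theta x^{p-1}-(\gamma-1)m,\qquad m_2=w^{p-1}-(\sigma-1)m.\]
Then $(\sigma-1)m_1=(\gamma-1)m_2$, $\Tr_\gamma m_1=\theta$ and $\Tr_\sigma m_2=-1$. The leading terms cancel, so that $m_1,m_2\in\euP(-(p-2)-1/p)$. Hence $(c,\theta c)$ belongs to the relation for $E$ when $\nu(c)=p-2+1/p$.

Now compute the cohomology of $\langle\gamma,\sigma\rangle$ with the tensor product of the two periodic resolutions. A pair $(c,c')$ belongs to $\Phi$ exactly when the $2$-cocycle $(c',0,-c)$ is a coboundary. Since $\pi^P\in\Tr_{N/K}\euO_N$ annihilates $H^2(\euO_N)$, this group injects into $H^2(\euO_N/\pi^P\euO_N)$. So $(c,\theta c)$ belongs to the relation for $N$ as well.
\end{proof}

\begin{prop}\label{rank3}
If $G$ has a quotient $C_p^3$, there is a separated family of $G$-extensions.
\end{prop}

\begin{proof}
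Let $\alpha\neq0$ generate $\bF_q$ over $\bF_p$. Put $\mu_1=\alpha+t$, and let $\mu_2$ range over $t^2+t^3\euO_F$. Consider the Artin--Schreier extension defined by $t^{-b}$, $\mu_1^pt^{-b}$ and $\mu_2^pt^{-b}$. Each nontrivial combination of these has valuation $-b$, $-b+p$ or $-b+2p$. Embed this extension in a $G$-extension by Lemma \ref{emb}, and lift it. Lemma \ref{theta}, applied to two bicyclic subfields, realizes $\lambda_i=\mu_i^p$. Take $s=p$.
\end{proof}

\subsection{Bicyclic extensions}

A bicyclic extension has only one $\theta$, so we need a finer relation. Let $\Psi$ be the natural relation consisting of the pairs $(c,\Tr_\gamma g)$ for which $c\in K$, $f\in L$, $f'\in L'$, $m\in\euO_N$ and $g\in\euO_L$ satisfy
\begin{gather}
(\gamma-1)f-c\in\Tr_\sigma\euO_N,\qquad f-f'\in\euO_N,\label{s1}\\
\Tr_\gamma m=(\sigma-1)^2f',\qquad\Tr_\sigma m=(\gamma-1)g.\label{s2}
\end{gather}

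\begin{lem}\label{kappa}
Let $p\geq5$, and suppose that $\kappa=\theta^{-1}\partial^{p-1}(\Omega^{-1})$ has $\nu(\kappa)=p-1$. Then $\Psi$ realizes $\kappa$ at level $1/p$ with precision $1/p$.
\end{lem}

\begin{proof}
Suppose that $c=0$. Since $\Tr_\sigma\euO_N=\euP_L(1-1/p)$, \eqref{dec} shows that $f$, and hence $f'$, lies in $K+\euP(-1/p)$. So $(\sigma-1)^2f'\in\euP(2-1/p)$, and this element is $\Tr_\gamma m_0$ for some $m_0\in\euP_N(1)$. Thus $m=m_0+(\gamma-1)m_1$ with $m_1\in\euP_N(-1/p)$, and
\[(\gamma-1)g=\Tr_\sigma m_0+(\gamma-1)\Tr_\sigma m_1\in\euP(2-2/p).\]
Therefore $g\in\euO_K+\euP_L(1-2/p)$ and $\Tr_\gamma g\in\euP(p-2/p)$. Since $p\geq5$, this ideal lies in $\euP(p-1+2/p)$, as required.

Now let $\nu(c)=1/p$. In $E$, take
\[f=cx,\qquad f'=(c\xi)_{L'},\qquad g_0=(c\theta^{-1}\Omega^{-1})_L,\qquad h=(\gamma-1)g_0,\qquad m_0=-hy^{p-1}.\]
By Lemma \ref{AS}, the conditions \eqref{s1} hold. The derivation attached to $L'$ in that lemma is $\Omega^{-1}\partial$. So, modulo $\euP(2)$,
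\[(\sigma-1)^2f'\equiv c\,\Omega^{-1}\partial(\Omega^{-1}),\qquad h\equiv c\,\theta^{-1}\partial(\Omega^{-1}).\]
We have $\nu(h)\geq1+1/p$, $\nu(m_0)\geq2/p$ and $\Tr_\sigma m_0=h$. By \eqref{y}, $\gamma^jy\equiv y-jz\bmod\euP(1)$, while $\gamma^jh\equiv h\bmod\euP(2+1/p)$. Since $\sum_{j\in\bF_p}(y-jz)^{p-1}=-z^{p-1}$, we find that
\[\Tr_\gamma m_0\equiv h\Omega^{p-1}\equiv(\sigma-1)^2f'\bmod\euP(1+2/p).\]

Transfer these elements to $N$. There \eqref{s1} holds, and \eqref{s2} holds for $m_0,g_0$ modulo $\euP(1+2/p)$. By \eqref{tr}, we can make the first equation of \eqref{s2} exact by changing $m_0$ to some $m\in m_0+\euP_N(3/p)$. Then $\Tr_{N/K}m=0$. So $\Tr_\sigma m-(\gamma-1)g_0$ is an element of $\euP_L(1+2/p)$ of trace zero, and it equals $(\gamma-1)g_1$ for some $g_1\in\euP_L(2/p)$. With $g=g_0+g_1$ we have a solution, and $\Tr_\gamma g\equiv\Tr_\gamma g_0\equiv\kappa c\bmod\euP(p-1+2/p)$.
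\end{proof}

\begin{prop}\label{bicyc}
If $p\geq5$ and $G$ is not cyclic, there is a separated family of $G$-extensions.
\end{prop}

\begin{proof}
Choose $\omega\in\bF_q\setminus\{0,1,2\}$. For $R(X)=\sum_{j=0}^2a_j(X-\omega)^j\in\euO_F[X]$ with $a_0$ a unit, put
\[\beta_1=t^{-pb'}\sum_{j=0}^2\frac{a_j^p\,t^{j+1}}{j+1},\qquad\beta_2=\omega^p\beta_1+t^{-pb'}\sum_{j=0}^2\frac{a_j^p\,t^{j+2}}{j+2}.\]
Their nontrivial combinations have valuation $-b$ or $-b+1$, both prime to $p$. Moreover
\[\Omega=\omega+t^{1/p},\qquad d\xi/d\Omega=t^{-b'}R(\Omega).\]
Embed this extension in a $G$-extension and lift it.

For $i=0,1,2$, replace $\beta_2$ by $\beta_2-i\beta_1$ and $\gamma$ by $\gamma\sigma^i$. The scalar of Lemma \ref{kappa} becomes $\kappa_i=(\theta-i)^{-1}\partial^{p-1}((\Omega-i)^{-1})$. The Cartier operator does not depend on the choice of variable, which means that
\[\partial^{p-1}h=(d\xi/d\Omega)^{-p}\,(d/d\Omega)^{p-1}(h\,d\xi/d\Omega).\]
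Now $R(\Omega)/(\Omega-i)$ is the sum of $R(i)/(\Omega-i)$ and a linear polynomial in $\Omega$. Therefore
\[\kappa_i=-\,t^{(p-1)b'}R(\Omega)^{-p}\,\frac{R(i)}{(\theta-i)^2}.\]

Put $\lambda_0=1$ and $\lambda_1=\alpha+t$, with $\alpha\neq0$ generating $\bF_q$, and let $\lambda_2$ be a unit. Define $R$ by $R(i)=\lambda_i(\theta-i)^2$ for $i=0,1,2$. By Lagrange interpolation, $a_0=R(\omega)$ is a unit unless $\lambda_2$ lies in one particular residue class, which we avoid. Then $\nu(\kappa_i)=p-1$, and $\kappa_1/\kappa_0=\lambda_1$ and $\kappa_2/\kappa_0=\lambda_2$ are realized by natural relations. Take $s=1$.
\end{proof}

When $\omega\notin\bF_p$, these bicyclic extensions have one break. So the refined breaks are insufficient in the setting of \cite{BE09} itself.

\section{Galois Module Structure in Cyclic Extensions}

\subsection{Nearly maximal ramification above the second layer}

Let $v(\beta)=-b$ and $E_1=F(x)$, with $x^p-x=\beta$. The \emph{degree} of an element of $E_1$ is its degree as a polynomial in $x$, taken less than $p$. Choose
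\[Z=\sum_{j=1}^{p-1}Z_jx^j,\qquad Z_j\in F,\qquad\nu(Z)=\nu(Z_1x)=-B-1+\tfrac1p,\]
where $p\leq B\leq C$, and put $\beta_2=-\sum Z_j^p\beta^j$. The Witt vector $(\beta,\beta_2)$ defines a cyclic extension $E=E_1(w)$ of degree $p^2$. With $S(X,Y)=(X^p+Y^p-(X+Y)^p)/p$, it is given by
\[w^p-w=\beta_2+S(x,\beta),\qquad\sigma x=x+1,\qquad\sigma w=w+S(x,1).\]
Put $y=w+Z$. Then $\sigma^py=y+1$ and
\begin{equation}\label{yeq}
y^p-y=\sum_jZ_j^p\bigl((x+\beta)^j-\beta^j\bigr)+S(x,\beta)-Z.
\end{equation}
The dominant term on the right is $Z_1^px$. So $\nu(y)=-B$, and $v(y)\notin v(E_1^\times)$. The lower breaks are $b_1=b$ and $b_2=pBb$, and the second upper break is $u_2=(B+1-1/p)b$. On $E$, the shift of $\sigma$ is $1/p$ and the shift of $\sigma^p$ is $B$. Write
\[T=\sigma-1,\qquad U=\sigma^p-1.\]

\begin{prop}\label{tower}
Let $n\geq3$ and $(p-1)^2(B+1)/p<\ell\leq C$. There is a cyclic fully ramified extension $N/K$ of degree $p^n$, with subfields $L_j$ of degree $p^j$, such that:
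\begin{enumerate}
\item[\rm(i)] its breaks depend only on $K$, $b$, $B$ and $\ell$;
\item[\rm(ii)] for $2\leq j\leq n$ and $J\subseteq\{j,\ldots,n-1\}$, the ideal $\euP_{L_j}\bigl(-\ell\sum_{i\in J}p^{2-i}\bigr)$ is natural;
\item[\rm(iii)] modulo elements with $v\geq e/p^{2n}$, there is a $\sigma$-equivariant isomorphism between the valuation rings of $N$ and $E^{1/p^{n-2}}$. Under it $K$, $L_1$ and $L_j$, for $j\geq2$, correspond to $F$, $E_1$ and $E^{1/p^{j-2}}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemmas \ref{emb} and \ref{lift}, $E$ has a lift $L_2$ that lies in a cyclic extension of degree $p^n$ with upper breaks at most $Cb$. Let $\chi_0$ be a character of $K^\times$ that defines the latter.

Every positive integer less than $pe/(p-1)$ and prime to $p$ is the break of a character of order $p$ \cite[III \S2]{FV}. The characters of order dividing $p$ that kill the roots of unity in $K$ form a subgroup of index at most $p$. So of any two such integers, one is the break of a character in this subgroup. Such a character is a $p^{n-3}$-th power. Hence there is a character $\psi$ of order $p^{n-2}$ for which $\psi^{p^{n-3}}$ has a break $u_3$ with
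\begin{equation}\label{u3}
(p-1)u_3=pe-b\bigl(\ell-(p-1)^2(B+1)/p\bigr)+O(1).
\end{equation}
Let $N$ be defined by $\chi_0\psi$. It contains $L_2$, and its third upper break is $u_3$. For $u>e/(p-1)$ we have $(1+\euP_K^u)^p=1+\euP_K^{u+e}$. So $u_{j+1}=u_j+e$ for $j\geq3$, which proves (i).

The lower breaks satisfy $b_{j+1}-b_j=p^j(u_{j+1}-u_j)$. It follows that $p^{j+1}e-(p-1)b_{j+1}$ is independent of $j\geq2$. By \eqref{u3}, its value is $p^2\ell b+O(1)$. Thus \eqref{tr} becomes
\[p^{-1}\Tr_{L_{j+1}/L_j}\euP_{L_{j+1}}(a)=\euP_{L_j}(a-\ell p^{2-j}).\]
We obtain (ii) by descending from $\euO_N$, using at each step either this formula or intersection with $L_j$.

For (iii) we argue as in the construction of the field of norms \cite{Wi}. Since $b_3\geq e$, the group $\operatorname{Gal}(N/L_2)$ acts trivially on $\euO_N$ modulo elements with $v\geq e/p^n$. In this quotient ring the norm to $L_j$, for $j\geq2$, is the $p^{n-j}$-th power map. So the image of $\euO_{L_j}$ is the subring of $p^{n-j}$-th powers. Raise to the power $p^{n-2}$, apply the isomorphism of Lemma \ref{lift} for $L_2$, and extract $p^{n-2}$-th roots.
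\end{proof}

By (iii), congruence systems that involve these subfields may again be solved in characteristic $p$. There $U=T^p$.

\subsection{A new break}

In this subsection and the next, $p$ is odd and
\[B=3p,\qquad A=(p-1)B,\qquad\ell=A-\delta\quad\text{with } 1\leq\delta\leq p-1.\]
This $\ell$ is allowed in Proposition \ref{tower}, which provides the natural ideals $\euP_E(-\ell)$ and $\euP_E(0)$. After multiplying all unknowns by a power of $t$, we may take them to be
\[M_0=\euP_E(0),\qquad M_1=\euP_E(\ell).\]
Write $\Lambda(a)=\euP_{E_1}(a)$ and $\Tr=\Tr_{\sigma^p}$. The ideals $\Lambda(0)=M_0\cap E_1$, $\Lambda(A)=\Tr M_0$ and $\Delta=\Lambda(A+\ell)=\Tr M_1$ are natural too. All systems below are congruence systems in these ideals and in $\euP_F(A)$.

\begin{lem}\label{calc}
Let $f,g\in E_1$ and $1\leq j\leq p-1$.
\begin{enumerate}
\item[\rm(i)] $U^{p-2}M_0=\Lambda(A)y+\Lambda(A-B)$. If $U^{p-2}m=fy+g$, then $\Tr m=f$.
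\item[\rm(ii)] If $g=\sum g_sx^s$, then $\nu(T^jg)=j+\min_{s\geq j}\nu(g_sx^s)$, and $T^jg\equiv d^jg/dx^j\bmod\Lambda(\nu(g)+j+1)$.
\item[\rm(iii)] If $\deg f<j$, then $T^j(fy+g)\equiv T^j(fZ+g)\bmod\Lambda(\nu(f)+j-p)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\euP_E(a)=\bigoplus_{i<p}\Lambda(a+iB)y^i$, and $U$ is the difference operator in $y$. Also $\Tr=U^{p-1}$ and $U^{p-2}(fy^{p-1}+gy^{p-2})=-f(y-1)+g$. This gives (i). Statement (ii) follows from the binomial theorem, since the terms of $g$ have distinct valuations. For (iii), use
\[T^j(fw)=\sum_{i=0}^j\binom ji\sigma^i(T^{j-i}f)\,T^iw.\]
The term with $i=0$ vanishes. For $i\geq1$, we have $T^iw=T^{i-1}S(x,1)\in\Lambda(i-p)$.
\end{proof}

\begin{prop}\label{newbreak}
Let $\delta=1$ and let $X=\{T^{p-1}U^{p-2}m:\ m\in M_0,\ T\Tr m\in\Delta\}$. Up to rounding,
\[(X+M_1)/M_1\cong\euP_F(A+a)/\euP_F(\ell),\qquad\text{where } a=\min\{\nu(Z_{p-1}),\ p-1-B\}.\]
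\end{prop}

\begin{proof}
Write $U^{p-2}m=fy+g$, with $f\in\Lambda(A)$ and $g\in\Lambda(A-B)$. The condition $Tf\in\Delta$ says that $f=f_0+f_1$, with $f_0\in\euP_F(A)$ and $f_1\in\Lambda(A+\ell-1)$. Then $f_1y\in M_1$. By Lemma \ref{calc}(iii),
\[T^{p-1}(fy+g)\equiv T^{p-1}(f_0Z+g)=-f_0Z_{p-1}+\Tr_{E_1/F}\,g\bmod M_1.\]
By \eqref{tr}, the right side ranges over $\euP_F(A+\nu(Z_{p-1}))+\euP_F(A-B+p-1)$.
\end{proof}

So the Galois module structure determines $a$ up to rounding, while the breaks see only $Z_1$. For $p=2$ the coefficients $Z_{p-1}$ and $Z_1$ coincide and nothing new appears, in agreement with \cite{E06}.

\subsection{Extensions of degree at least $p^3$}

\begin{prop}\label{p3}
If $p\geq11$ and $G$ is cyclic of order at least $p^3$, there is a separated family of $G$-extensions.
\end{prop}

Take $\delta=p-6$. Let $\varpi=t^{b'}x$, a prime element of $E_1$. Note that $\nu(\varpi)=0$ and $\nu(t^{b'})=1$, up to rounding. Take
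\[Z=Z_*\Bigl(\varpi+\sum_{l=0}^6z_l\varpi^{p-1-l}\Bigr),\qquad Z_*\in F,\quad\nu(Z_*)=-B-1+\tfrac1p,\quad z_l\in\euO_F.\]
For $i=1,2,3$ we define two natural subgroups of $\Lambda(A)$. Let $\mathcal P_i$ consist of the elements $h=\Tr m$, with $m\in M_0$, for which there is $g'\in\Lambda(0)$ such that
\[T^{5+i}h\in\Delta,\qquad T^{p-5}g'\in\Delta,\qquad T^5U^{p-2}m+g'\in M_1.\]
Let
\[\mathcal Q_i=\{\Tr m:\ m\in M_0,\ T^{p-i}U^{p-2}m\in M_1\}+\Delta.\]
The $\mathcal P_i$ and $\mathcal Q_i$ will give two flags in the space of quartic polynomials, and the degree gives a third. Our scalars are projective invariants of these three flags. For $\mathbf f=(f_0,\ldots,f_{i-1})\in F^i$, put
\[P(\mathbf f)=\sum_{s=0}^4(-1)^s\binom4s\Bigl(\sum_{l<i}f_lz_{4+l-s}\Bigr)\varpi^s.\]

\begin{lem}\label{P}
Modulo $\Lambda(A+1)$, the group $\mathcal P_i$ consists of the $P(\mathbf f)$ with $\mathbf f\in\euP_F(A+1/p)^i$. Each of these has a representative in $\mathcal P_i$ of degree less than $5+i$.
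\end{lem}

\begin{proof}
Let $\tilde f=\sum_{l<i}\tilde f_l\varpi^l\in\Lambda(\ell+B)$. For $0\leq s\leq4$, the coefficient of $\varpi^{p-5+s}$ in $\tilde fZ$ is $Z_*\sum_l\tilde f_lz_{4+l-s}$, because $\varpi^p$ has degree one and so contributes only in low degree. In $\bF_p$ we have $(p-5+s)!/s!=-(-1)^s\binom4s/24$. So Lemma \ref{calc}(ii),(iii) gives
\begin{equation}\label{Pf}
T^{p-5}(\tilde fy)\equiv P(\mathbf f)\bmod\Lambda(A+1),\qquad f_l=-\tfrac1{24}\,t^{(p-5)b'}Z_*\tilde f_l.
\end{equation}
As $\tilde f$ varies, $\mathbf f$ ranges over $\euP_F(A+1/p)^i$.

Put $h=T^{p-5}(\tilde fy)$. Then $h\in\Lambda(A)$ and $T^{5+i}h=T^i\tilde f=0$. Choose $m\in M_0$ with $\Tr m=h$, and put $g'=\tilde fy-T^5U^{p-2}m$. Then $T^{p-5}g'=0$, so $g'\in\Lambda(0)$. Since $\tilde fy\in M_1$, we have $h\in\mathcal P_i$.

Conversely, let $h\in\mathcal P_i$. Then $T^5U^{p-2}m+g'=fy+g$, where $f=T^5h\in\Lambda(\ell+B)$ and $g\in\Lambda(\ell)$. Applying $T^{p-5}$, we find $h\equiv T^{p-5}(fy+g)\bmod\Delta$. Since $T^if\in\Delta$, the element $f$ differs from some $\tilde f$ of degree less than $i$ by an element of $\Lambda(A+\ell-i)$. Neither this difference nor $g$ contributes modulo $\euP(A+1)$. So \eqref{Pf} applies.
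\end{proof}

Let $\mathbf z_i=(z_0,\ldots,z_{i-1})$, and let $W_i$ be the $i\times i$ matrix with entries
\[w_{jl}=\sum_{s=0}^4(-1)^s\binom4s z_{j+s}\,z_{4+l-s},\qquad0\leq j,l<i.\]

\begin{lem}\label{Q}
Let $c\in\euP_F(A)$, and let $h\in\mathcal P_i$ be congruent to $P(\mathbf f)$ modulo $\Lambda(A+1)$. Then $c-h\in\mathcal Q_i$ if and only if $c\,\mathbf z_i\equiv W_i\mathbf f\bmod\euP_F(A+1-1/p)$.
\end{lem}

\begin{proof}
The group $\mathcal Q_i$ contains $\Lambda(A+\ell-p)$, because $\Lambda(A+\ell-p)y\subseteq M_1$. Modulo this ideal, $c-h$ is congruent to an element $h_0$ of degree less than $5+i$. Here $5+i\leq p-i$, since $p\geq11$.

By Lemma \ref{calc}(i),(iii), $h_0\in\mathcal Q_i$ exactly when $T^{p-i}(h_0Z+g)\in\Lambda(\ell)$ for some $g\in\Lambda(A-B)$. Now $\ell-p\geq A-B$. So by Lemma \ref{calc}(ii), such a $g$ exists exactly when the coefficients of $\varpi^{p-1},\ldots,\varpi^{p-i}$ in $h_0Z$ lie in $\euP_F(A-B)$. Since $Z\Lambda(A+1)\subseteq\Lambda(A-B)$, we may replace $h_0$ by $c-P(\mathbf f)$. The coefficient of $\varpi^{p-1-j}$ is then $Z_*(cz_j-\sum_lw_{jl}f_l)$.
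\end{proof}

\begin{proof}[Proof (Proposition \ref{p3})]
Take $(z_0,\ldots,z_6)=(1,0,0,1,1,u,u'+4)$, with $u,u'\in\euO_F$. Then
\[W_3=\begin{pmatrix}2&u&u'\\u&6&2\\u'&2&6-8u\end{pmatrix}.\]
Suppose that $W_2$ and $W_3$ are invertible over $\euO_F$ and that $2-3u$ is a unit. Let $s_i$ be the upper left entry of $W_i^{-1}$. Then $s_1=1/2$, and
\begin{equation}\label{ratios}
\frac{s_1}{s_2}=1-\frac{u^2}{12},\qquad\frac{s_1}{s_3}=1-\frac{u^2}{12}-\frac{(3u'-u)^2}{48(2-3u)}.
\end{equation}

For $i=2,3$, let $\Phi_{i-1}$ be the natural relation consisting of the pairs $(c,c')\in\euP_F(A)^2$ for which there are $h\in\mathcal P_i$ and $h'\in\mathcal P_1$ with
\[c-h\in\mathcal Q_i,\qquad c'-h'\in\mathcal Q_1,\qquad T^4(h-h')\in T^5\Lambda(A)+\Delta.\]
If $h\equiv P(\mathbf f)$, then $T^4h\equiv24\,t^{4b'}f_0\bmod\Lambda(A+5)$. By Lemma \ref{Q}, the first condition gives $f_0\equiv s_ic\bmod\euP(A+1-1/p)$, and the second gives the analogue for $c'$. Since $T^5\Lambda(A)+\Delta\subseteq\Lambda(A+5)$, every pair in $\Phi_{i-1}$ satisfies
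\[s_ic\equiv s_1c'\bmod\euP(A+1-1/p).\]

Conversely, let $\nu(c)=A+1/p$ and $c'=cs_i/s_1$. Use Lemma \ref{P} to choose $h$ and $h'$ of degree less than $8$ that correspond to $cW_i^{-1}\mathbf z_i$ and $c's_1$. The first two conditions hold by Lemma \ref{Q}. The element $T^4(h-h')$ lies in $\Lambda(A+5)$ and has degree less than $p-5$, so it lies in $T^5\Lambda(A)$. Thus $\Phi_{i-1}$ realizes $\lambda_{i-1}=s_i/s_1$ with precision $1-2/p$. In the original normalization, the level is $A+1/p-\ell$.

Choose $u=\alpha_0+t$, where $\alpha_0\neq0$, $\alpha_0^2\neq12$, $3\alpha_0\neq2$, and $\alpha_0^2$ generates $\bF_q$ over $\bF_p$. If $q=p$, this excludes at most four values. If $q>p$, any generator of $\bF_q^\times$ will do. Then $\lambda_1$ has the required form, with $s=1$. Let $3u'-u$ range over a nonzero residue class on which the second expression in \eqref{ratios} is a unit. Then $W_2$ and $W_3$ are invertible, and $\lambda_2$ takes $q^{k-1}$ values modulo $t^k$.
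\end{proof}

\subsection{Extensions of degree at least $p^7$}

For small $p$, the field $E_1$ has too little room for three such flags. We use more layers instead.

\begin{prop}\label{p7}
For any $p$, if $G$ is cyclic of order at least $p^7$, there is a separated family of $G$-extensions.
\end{prop}

Let $\mu=\alpha+t$, where $\alpha\neq0$ generates $\bF_q$ over $\bF_p$. Put $\rho=\mu^p\beta$ and $Z=\rho x$, so that $\nu(\rho)=-p$ and $B=p+1/p$. Since $(p-1)^2(B+1)/p=(p-1)(p^3-1)/p^2$, we may take $\ell=p^2$ in Proposition \ref{tower}. As $n\geq7$, the ideals
\[\euP_{L_{i+2}}(0),\qquad\euP_{L_{i+2}}(-p^{1-i}),\qquad\euP_{L_{i+2}}(-p^{1-i}-p^{-i})\]
are natural for $i=1,2$. Let $\mathcal D_i$ be the natural relation consisting of the pairs $(f,f'')\in L_1^2$ for which there are $m\in\euP_{L_{i+2}}(-p^{1-i}-p^{-i})$ and $f'\in L_i$ with
\[Um\equiv f\bmod\euP(0),\qquad Tm\equiv f'\bmod\euP(-p^{1-i}),\qquad Tf'\equiv f''\bmod\euP(0).\]
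The conditions bound $f$, $f'$ and $f''$, so this is a congruence system. We solve it with $L_1=E_1$, $L_2=E$ and $L_{i+2}=E^{1/p^i}$. Put $\eta=p^{-3}$ and, in the notation of Lemma \ref{AS}, $\mu_1=(\mu^{1/p})_{E_1}$.

\begin{lem}\label{D}
The relations $\mathcal D_1$ and $\mathcal D_2$ induce the endomorphisms $f\mapsto\mu T(xf)$ and $f\mapsto\mu_1f$ of $\euP_{E_1}(-\eta)/\euP_{E_1}(0)$.
\end{lem}

\begin{proof}
Suppose that $f\in\euP(0)$. On $E^{1/p^i}$, the shift of $\sigma$ is $p^{-1-i}$ and that of $\sigma^p$ is $p^{1-i}+p^{-1-i}$. By \eqref{dec}, $m=m_0+m_1$ with
\[m_0\in E_1^{1/p^i},\qquad\nu(m_0)\geq-p^{1-i}-p^{-i},\qquad\nu(m_1)\geq-p^{1-i}-p^{-1-i}.\]
The shift of $\sigma$ on $E_1^{1/p^i}$ is $p^{-i}$. So $Tm$, and with it $f'$, lies in $\euP(-p^{1-i})$. The shift of $\sigma$ on $L_i$ is $p^{1-i}$. Hence $f''\in\euP(0)$.

Now let $f\in\euP_{E_1}(-\eta)$, and take $m=fy^{1/p^i}$. This lies in the required ideal because $\eta\leq p^{-i}-p^{-1-i}$, and $Um=f$. We have $Ty=\rho+S(x,1)$, with $\nu(S(x,1))=1-p$, and $\nu(Tf)\geq1-\eta$. It follows that
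\[Tm\equiv\rho^{1/p^i}f\bmod\euP(-p^{1-i}).\]
For $i=1$, we have $\rho^{1/p}=\mu\xi$. So we may take $f'=\mu xf$.

For $i=2$, put $x_1=y/\rho$. By \eqref{yeq}, $x_1^p\equiv x\bmod\euP(0)$, and so $x_1\equiv\beta^{1/p^2}\bmod\euP(-1/p^2)$. Since $\rho^{1/p^2}=\mu^{1/p}\beta^{1/p^2}$, we may take $f'=\mu_1x_1f$. Finally, $Tx_1\equiv1\bmod\euP(1)$ and $\nu(x_1)=-1/p$. So $Tf'\equiv\mu_1f\bmod\euP(0)$.
\end{proof}

\begin{proof}[Proof (Proposition \ref{p7})]
The restriction of $\mathcal D_1$ to the base field realizes $\lambda_1=\mu$, at level $-\eta$ and with precision $\eta$. By Lemmas \ref{D} and \ref{AS}, the commutator $\mathcal D_1\mathcal D_2-\mathcal D_2\mathcal D_1$ sends $f$ to
\[\mu(x+1)\,T(\mu_1)\,\sigma f\equiv\mu\,\xi\,\partial(\mu^{1/p})\,f\bmod\euP(0).\]
So its $p$-th power, restricted to the base field, realizes
\[\lambda_2=\mu^p\beta\,\frac{d\mu}{d\beta}=\mu^p\,\frac{\beta}{d\beta/dt},\]
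which has $v(\lambda_2)=1$. Take $\beta=t^{-b}\prod_{p\nmid j}(1+c_jt^j)$ with $c_j\in\bF_q$. The class of $\lambda_2$ modulo $t^k$ determines the logarithmic derivative of $\beta$ modulo $t^{k-2}$, and hence the $c_j$ with $j<k-1$. So $\lambda_2$ takes at least $q^{k/2-O(1)}$ values modulo $t^k$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof (Theorem \ref{A})]
We must show that (a) fails when (b) does. Suppose first that $G$ is cyclic of order at least $p^3$. Take $Z=Z_1x$ and $Z=Z_1x+Z_{p-1}x^{p-1}$, with the same $Z_1$, where $v(Z_{p-1})$ is the least integer for which $v(Z_{p-1}x^{p-1})>v(Z_1x)$. Proposition \ref{tower} gives two $G$-extensions with the same breaks. The number $a$ of Proposition \ref{newbreak} is $p-1-B$ for the first and $p-2+1/p-B$ for the second. So the lengths of the natural modules $(X+M_1)/M_1$ differ by $(p-1)b/p^2+O(1)$, which is nonzero.

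Suppose next that $G$ is not cyclic. Choose $K$ with $q>p$, and choose $\omega\in\bF_q\setminus\bF_p$. In Lemma \ref{theta}, take $\beta_1=t^{-b}$ with $\mu=\omega$, and then with $\mu=\omega+t$. Both bicyclic extensions have the single break $b$. By Lemmas \ref{emb} and \ref{lift}, they give $G$-extensions of $K$ with the same filtration. Form $\mathcal D/\mathcal I$ as in the proof of Proposition \ref{crit}, with $\Phi_1=\Phi_2=\Phi$, and let $\phi$ lift the minimal polynomial of $\omega^p$. The cokernel of $\phi(\Phi)$ on $\mathcal D/\mathcal I$ has length at least $k$ in the first case, and length $p$ in the second.
\end{proof}

\begin{proof}[Proof (Theorem \ref{B})]
In cases (i), (ii) and (iii), Propositions \ref{rank3}, \ref{bicyc} and \ref{p3} give separated families. In case (iv) we may assume, by (i), that $G=C_{p^n}\times G'$ with $n\geq7$ and $G'$ cyclic. If $G'\neq1$, compose each extension from Proposition \ref{p7} with a fixed $G'$-extension whose first break is $1$. Such an extension exists by Lemmas \ref{emb} and \ref{lift}. The two first breaks differ, so the compositum is a $G$-extension. Replacing $M$ by $M^{G'}$ in the natural relations shows that this family is separated.

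All lower breaks are at most $|G|e$, so there are only $e^{O(1)}$ ramification filtrations. One of them is shared by at least $q^{k/p-O(1)}e^{-O(1)}$ members of the family. Since $k$ is at least a constant multiple of $e$, and $q^e=p^{[K:\bQ_p]}$, the theorem follows from Proposition \ref{crit}.
\end{proof}

\section{Conclusion}

The insufficiency of the ramification filtration does not come only from breaks that coincide. In the cyclic extensions of \S4 all breaks are distinct, and yet the Galois module structure remembers long stretches of the equations that define the extension. For the groups of Theorem \ref{B}, a complete invariant must carry an amount of information proportional to $[K:\bQ_p]$. This suggests that explicit descriptions should be sought in special classes of extensions, as proposed at the end of \cite{BE09}.

Some small primes are not settled here. For $p=2$, the smallest cyclic group for which the breaks fail has order between $16$ and $128$, by \cite{E06} and Theorem \ref{B}, and we do not know its order. Exponential growth remains open for $C_{p^n}$ with $p\leq7$ and $3\leq n\leq6$, apart from $C_8$, where it does not occur. Nor does Theorem \ref{B} cover the noncyclic groups with two generators when $p\leq3$, unless they are abelian of large exponent. In particular, we do not know whether finitely many indecomposables account for all ideals in cyclic extensions of degree $27$.

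\end{document}
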